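\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb,amsmath,dsfont}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Var}{Var}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\one}{\mathds{1}}

\begin{document}

\title[Heat content of periodic sets]{Sharp uniform bounds for the heat content of periodic sets in Euclidean space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove (i) that equally spaced slabs are the only maximisers of the heat content among sets in $\R^m$ which are periodic under a given rectangular, or more generally layered, lattice and have a given density in an interval about $1/2$ that depends on neither the dimension, the lattice nor the time, (ii) an explicit, dimension-free upper bound for the heat content of a set with arbitrary period lattice and density, (iii) corresponding results for an insulated box and for all perimeters whose kernel is a mixture of Gaussians.
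\end{abstract}
\maketitle

\section{Introduction}

A periodic set $D\subset\R^m$ is given temperature $1$, and its complement temperature $0$. In this paper we ask which sets of given period and density retain the most heat at time $t$. Let
\[
p(x,y;t)=(4\pi t)^{-m/2}e^{-|x-y|^2/(4t)},
\]
and let $\Lambda$ be a lattice in $\R^m$ with fundamental domain $Q$ of volume $\det\Lambda$. All sets are measurable, and are identified if they differ by a null set. For $\Lambda$-periodic sets $A,B$ we put
\[
|A|=\frac1{\det\Lambda}\int_{A\cap Q}dx,\qquad
H_{A,B}(t)=\frac1{\det\Lambda}\int_{A\cap Q}dx\int_Bdy\,p(x,y;t).
\]
We call $|D|$ the \emph{density}, $H_D(t)=H_{D,D}(t)$ the \emph{heat content}, and $F_D(t)=|D|-H_D(t)$ the \emph{heat loss} of $D$. The heat loss is the energy behind threshold dynamics \cite{EO}. Divided by $|D|$, it is the diffusion spreadability of a two-phase medium \cite{T}.

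For non-periodic sets, van den Berg and Gittins \cite{vdBG} obtained two-sided bounds for the heat content and heat loss which are uniform in time, with constants depending on $m$. Among such sets of given finite measure, the ball has the largest heat content at every time, by the Riesz rearrangement inequality. In a flat torus of dimension $m\ge2$, on the other hand, the shape of the best set depends on its density.

This has been studied mainly in the limit $t\downarrow0$. If $\mathcal P(D)$ is the perimeter of $D$ per unit volume then, as in \cite{L,MPPP},
\begin{equation}\label{e1}
F_D(t)\le\pi^{-1/2}\mathcal P(D)t^{1/2},
\end{equation}
and the two sides are asymptotically equal. So the limit is the periodic isoperimetric problem \cite{R}. For the cubic lattice, Hadwiger \cite{H} proved that slabs have the least perimeter at density $1/2$. Barthe and Maurey \cite{BM} deduced this from the Gaussian isoperimetric inequality. Slabs remain optimal in an $m$-dependent interval of densities about $1/2$ \cite{AFM,G}. For other densities see \cite{M} and, for $m=3$, \cite{O}. For related nonlocal problems see \cite{He,S}. We are not aware of a previous determination of the maximisers of $H_D(t)$ for all $t>0$, at any density in $(0,1)$, when $m\ge2$.

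\begin{definition}\label{def1}
Let $k\ne0$ belong to the dual lattice $\Lambda^*=\{k:k\cdot\Lambda\subset\Z\}$, and let $0<a<1$. A \emph{lamellar set} with wave vector $k$ and density $a$ is a translate of $\{x:\dist(k\cdot x,\Z)<a/2\}$.
\end{definition}

Such a set has heat content $C_\tau(a,a)$, where $\tau=4|k|^2t$ and
\begin{equation}\label{e2}
C_\tau(a,b)=ab+\frac2{\pi^2}\sum_{j=1}^\infty\frac{e^{-\pi^2j^2\tau}}{j^2}\sin(j\pi a)\sin(j\pi b).
\end{equation}

\begin{definition}\label{def2}
The \emph{heights} of a basis $b_1,\dots,b_m$ of $\Lambda$ are
\[
h_i=\dist\big(b_i,\operatorname{span}\{b_1,\dots,b_{i-1}\}\big),\qquad i=1,\dots,m.
\]
The lattice is \emph{layered} if it has a basis with $h_m=\max_ih_i$.
\end{definition}

Every rectangular lattice is layered, and so is the planar lattice with basis $(1,0),(x,y)$ whenever $y\ge1$. For a basis with $h_m=\max_ih_i$, the shortest non-zero vectors of $\Lambda^*$ have length $1/h_m$. Indeed, if $i$ is the first index with $k\cdot b_i\ne0$ then $1\le|k\cdot b_i|\le|k|h_i$, and the last vector of the dual basis has length $1/h_m$.

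Our main result is the following.

\begin{theorem}\label{the1}
There is an absolute constant $\epsilon>0$ with the following property. Let $\Lambda$ be a layered lattice in $\R^m$, $m\ge1$, and let $1/L$ be the length of the shortest non-zero vectors of $\Lambda^*$. If $D$ is $\Lambda$-periodic with density $a\in[\frac12-\epsilon,\frac12+\epsilon]$, then for every $t>0$,
\begin{equation}\label{e3}
H_D(t)\le a^2+\frac2{\pi^2}\sum_{j=1}^\infty\frac{\sin^2(j\pi a)}{j^2}\,e^{-4\pi^2j^2t/L^2}.
\end{equation}
Equality holds for some $t>0$ if and only if $D$ is a lamellar set with a wave vector of length $1/L$.
\end{theorem}

Some restriction on the density is necessary. For $\Lambda=\Z^2$, discs of area $a<1/\pi$ have less perimeter than slabs, and so retain more heat for small $t$. The theorem is also false if the boundary is kept at temperature $0$. The disc of area $1/2$ has first Dirichlet eigenvalue $2\pi j_0^2$, where $j_0$ is the first positive zero of the Bessel function of order $0$. This is less than the value $4\pi^2$ for the slab.

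Our second result holds for all lattices and densities. Let $\varphi$ and $\Phi$ be the standard normal density and distribution function. For standard normal variables $Z,Z'$ with correlation $\rho$ we put
\[
J_\rho(a,b)=\Pb\big(\Phi(Z)<a,\ \Phi(Z')<b\big).
\]
We define
\begin{equation}\label{e4}
\theta(\tau)=\frac\pi2-\frac4\pi\sum_{j\text{ odd}}\frac{e^{-\pi^2j^2\tau}}{j^2},\qquad\rho(\tau)=\cos\theta(\tau),
\end{equation}
where $j$ runs over positive integers. This choice makes
\[
J_{\rho(\tau)}(\tfrac12,\tfrac12)=\frac12-\frac{\theta(\tau)}{2\pi}=C_\tau(\tfrac12,\tfrac12).
\]

\begin{theorem}\label{the2}
Let $\Lambda$ be any lattice in $\R^m$, let $L$ be the largest height of some basis, and let $\tau=4t/L^2>0$. For all $\Lambda$-periodic sets $A,B$,
\begin{equation}\label{e5}
H_{A,B}(t)\le J_{\rho(\tau)}(|A|,|B|).
\end{equation}
In particular, if $D$ is $\Lambda$-periodic with density $a\in(0,1)$, then
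\begin{equation}\label{e6}
F_D(t)\ge\frac1{2\pi}\int_0^{\theta(\tau)}d\psi\,\exp\Big(-\frac{\Phi^{-1}(a)^2}{1+\cos\psi}\Big)\ge\frac2\pi\,\theta(\tau)\,a(1-a).
\end{equation}
\end{theorem}

If $h_m=L$ then lamellar sets of density $1/2$ give equality throughout, for every $t$. As $t\downarrow0$, \eqref{e1} and \eqref{e6} give Hadwiger's inequality $\mathcal P(D)\ge8a(1-a)/L$. The argument of \cite{BM} does not yield \eqref{e5}. It uses a Lipschitz map from Gauss space to the cube, and the correlation which corresponds to that map is $e^{-2\pi\tau}$. The sharp correlation $\rho(\tau)$ is asymptotic to $4\pi^{-1}e^{-\pi^2\tau}$ as $\tau\to\infty$.

\begin{corollary}\label{cor}
Let $\epsilon$ be as in Theorem \ref{the1}, and let $|a-\frac12|\le\epsilon$.

\noindent\textup{(i)} Let $\prod_i(0,\ell_i)$ be a box with Neumann boundary conditions, and let $t>0$. Among its subsets of volume fraction $a$, the heat content at $t$ is maximised precisely by $\{x_j<a\ell_j\}$ and $\{x_j>(1-a)\ell_j\}$, where $\ell_j=\max_i\ell_i$.

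\noindent\textup{(ii)} Let $\Lambda$ be layered, and let $\nu\ne0$ be a measure on $(0,\infty)$ with $\int\nu(dt)\min\{1,t^{1/2}\}<\infty$. Among $\Lambda$-periodic sets of density $a$, the nonlocal perimeter $\int\nu(dt)F_D(t)$ is minimised precisely by the lamellar sets of Theorem \ref{the1}. These sets also minimise $\mathcal P(D)$.
\end{corollary}

Part (ii) includes the fractional perimeters of all orders $s\in(0,1)$, for which $\nu(dt)=t^{-1-s/2}dt$, and the heat loss of isotropic stable processes.

Our proof gives no numerical value for $\epsilon$. We expect Theorem \ref{the1} to hold for every lattice, but we have not proved it for lattices, such as the hexagonal one, which are not layered.

The main new ingredient is Proposition \ref{prop1}. It states that $C_\tau\le J_{\rho(\tau)}$ on the whole unit square. After symmetrisation, this allows us to replace the coordinates one at a time by Gaussian ones, and then to apply Borell's inequality \cite{B}. The replacement scheme is Lindeberg's. It was used for noise stability in \cite{MOO}, where it produces an error term that is small for functions of small influences. Here every step has a sign.

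Section \ref{sec2} contains the one-dimensional comparison, and Section \ref{sec3} the proof of Theorem \ref{the2}. In Section \ref{sec4} we show that a set which competes with a slab is close to one (Lemma \ref{lem4}), and that slabs are strict local maximisers (Lemma \ref{lem5}). Both statements are uniform in $m$ and $t$, and together they imply Theorem \ref{the1}.

\section{A comparison inequality on the unit square}\label{sec2}

We write $q=e^{-\pi^2\tau}$, and often suppress the dependence on $\tau$. By Poisson summation and Jacobi's triple product,
\begin{align}
\vartheta(r)&:=1+2\sum_{j\ge1}q^{j^2}\cos(j\pi r)=(\pi\tau)^{-1/2}\sum_{j\in\Z}e^{-(r+2j)^2/(4\tau)}\label{e7}\\
&=\prod_{j\ge1}(1-q^{2j})\big((1-q^{2j-1})^2+4q^{2j-1}\cos^2(\pi r/2)\big).\label{e8}
\end{align}
So $\vartheta$ is a strictly decreasing probability density on $[0,1]$. Let $U$ be uniform on $[0,1]$, and let $U'$ be the position at time $\tau$ of reflected Brownian motion, with generator $d^2/dx^2$, started at $U$. Then $C_\tau(a,b)=\Pb(U<a,U'<b)$. With subscripts denoting derivatives,
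\begin{equation}\label{e9}
\partial_\tau C=C_{aa}=C_{bb}=-\tfrac12\big(\vartheta(a-b)-\vartheta(a+b)\big),\qquad C_{ab}=\tfrac12\big(\vartheta(a-b)+\vartheta(a+b)\big).
\end{equation}
Define the even functions
\[
K_0(\xi)=\int_0^1dr\,(|\xi|-r)_+\vartheta(r),\qquad K_1(\eta)=\int_0^1dr\,(|\eta|-r)_+\vartheta(1-r).
\]
Integrating \eqref{e7} twice and comparing with \eqref{e2} gives
\begin{equation}\label{e10}
a+b-2C(a,b)=\theta/\pi+K_0(a-b)-K_1(a+b-1).
\end{equation}
In particular $K_0(1)=1-\theta/\pi$ and $K_1(1)=\theta/\pi$.

Let $x=\Phi^{-1}(a)$ and $y=\Phi^{-1}(b)$, and let $\varphi_\rho(x,y)$ be the joint density of $(Z,Z')$. We use the standard identities
\begin{equation}\label{e11}
\partial_\rho J=\varphi_\rho,\qquad J_a=\Phi\Big(\frac{y-\rho x}{\sqrt{1-\rho^2}}\Big),\qquad J_{aa}=-\frac{\rho\,\varphi_\rho}{\varphi(x)^2},
\end{equation}
and their counterparts for $b$.

\begin{lemma}\label{lem1}
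The function $\theta$ increases from $0$ to $\pi/2$. Moreover $\theta\le2(\pi\tau)^{1/2}$, the two sides are asymptotically equal as $\tau\downarrow0$, and $\theta'\tan\theta<4\pi$.
\end{lemma}
\begin{proof}
We have $\theta(0+)=0$ and, by \eqref{e7},
\[
\theta'=4\pi\sum_{j\text{ odd}}q^{j^2}=\pi(\vartheta(0)-\vartheta(1))=(\pi/\tau)^{1/2}\sum_{j\in\Z}(-1)^je^{-j^2/(4\tau)}\le(\pi/\tau)^{1/2}.
\]
This gives all the assertions except the last. If $z:=2(\pi\tau)^{1/2}\le1$ then
\[
\theta'\tan\theta\le2\pi z^{-1}\tan z\le2\pi\tan1<4\pi.
\]
If $z\ge1$ then $q^8\le e^{-2\pi}$. Since $\tan\theta\le(\pi/2-\theta)^{-1}\le\pi/(4q)$, we get $\theta'\tan\theta\le\pi^2(1-q^8)^{-1}<4\pi$.
\end{proof}

\begin{lemma}\label{lem2}
For $\delta\ge0$ and $\sigma>0$ let $\eta(\sigma)=\Phi(\sigma+\delta)+\Phi(\sigma-\delta)-1$.

\noindent\textup{(i)} If $\delta\le1$ then $\log\vartheta(1-\eta(\sigma))$ is a strictly concave function of $\sigma^2$.

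\noindent\textup{(ii)} $\log\vartheta(2\Phi(x)-1)$ is a strictly convex function of $x^2$, $x>0$.
\end{lemma}
\begin{proof}
(i) By \eqref{e8} it suffices to show that $\sin^2(\pi\eta/2)$ is strictly concave in $\sigma^2$. Its derivative with respect to $\sigma^2$ is
\[
\frac\pi4\cdot\frac{\sin(\pi\eta)}{\eta}\cdot\frac\eta\sigma\cdot\eta'.
\]
Here $\eta'=2\varphi(\delta)e^{-\sigma^2/2}\cosh(\delta\sigma)$ is strictly decreasing, because $\delta\tanh(\delta\sigma)<\sigma$. Since $\eta$ increases from $0$ to $1$, the other two variable factors are also positive and decreasing.

(ii) Let $\alpha=\pi(\Phi(x)-\frac12)$. Adding a positive constant preserves strict log-convexity. So by \eqref{e8} it suffices to show that $\log\cos\alpha$ is strictly convex in $x^2$. This holds if $x^{-1}\varphi(x)\tan\alpha$ has a negative logarithmic derivative, that is, if
\[
g(x):=\sin2\alpha-\frac{2\pi x\varphi(x)}{1+x^2}>0,\qquad x>0.
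\]
We have $g(0)=g(\infty)=0$ and $g'=4\pi\varphi\,\big(\cos^2\alpha-(1+x^2)^{-2}\big)$. Hence at a critical point $x>0$,
\[
g(x)=\frac{2x}{1+x^2}\Big(\frac{\sqrt{2+x^2}}{1+x^2}-\Big(\frac\pi2\Big)^{1/2}e^{-x^2/2}\Big).
\]
This is positive, since for $z\ge0$,
\[
(2+z)e^z\ge2+3z+2z^2\ge\tfrac74(1+z)^2>\tfrac\pi2(1+z)^2.
\]
So $g$ has no non-positive minimum in $(0,\infty)$, and $g>0$.
\end{proof}

\begin{proposition}\label{prop1}
For every $\tau>0$ the function $W=J_{\rho(\tau)}-C_\tau$ is non-negative on $[0,1]^2$, and is not identically zero.
\end{proposition}
\begin{proof}
By \eqref{e9} and \eqref{e11},
\begin{equation}\label{e12}
W_{aa}-W_{bb}=\rho\varphi_\rho\big(\varphi(y)^{-2}-\varphi(x)^{-2}\big).
\end{equation}
This proves the second assertion. For the first we use the following observation twice.

\smallskip
\noindent$(*)$ Suppose $G$ tends to $0$ at both ends of an open interval, and $G'$ has the sign of a strictly convex function of an increasing parameter. Then $G'<0$ at every zero of $G$.
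\smallskip

\noindent Indeed, by Rolle's Theorem $G'$ vanishes on either side of such a zero.

The function $W$ vanishes on the boundary of the square, and tends uniformly to $0$ as $\tau\downarrow0$. Suppose it takes a negative value at time $T$. Then it has a negative minimum over $[0,1]^2\times(0,T]$, at some $(a,b,\tau)$ with $(a,b)$ in the open square. At this point $\partial_\tau W\le0$, the gradient in $(a,b)$ vanishes, and the Hessian is positive semi-definite. By \eqref{e9}, \eqref{e11} and Lemma \ref{lem1},
\[
0\ge\partial_\tau W-W_{aa}=\rho\varphi_\rho\big(2\pi e^{x^2}-\theta'\tan\theta\big)>2\pi\rho\varphi_\rho\big(e^{x^2}-2\big).
\]
So $|x|<1$, and likewise $|y|<1$. Since $W(a,b)=W(b,a)=W(1-a,1-b)$, we may assume that
\[
x=\sigma+\delta,\qquad y=\sigma-\delta,\qquad\sigma\ge0,\quad0\le\delta<1.
\]
We now fix $\tau$ and put $c=\cot(\theta/2)$. By \eqref{e11},
\begin{equation}\label{e13}
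J_a=\Phi(\sigma/c-c\delta),\qquad J_b=\Phi(\sigma/c+c\delta).
\end{equation}

We first show that $\sigma=0$. Keep $\delta$ fixed, and regard $G=W_a+W_b$ as a function of $\sigma\in(0,\infty)$. Then $a+b-1=\eta(\sigma)$. By \eqref{e10} and \eqref{e13},
\[
G=\Phi(\sigma/c+c\delta)+\Phi(\sigma/c-c\delta)-1-K_1'(\eta).
\]
So $G(0)=G(\infty)=0$, and
\[
G'=\eta'\Big(c^{-1}e^{-(c^2-1)\delta^2/2}e^{(1-c^{-2})\sigma^2/2}-\vartheta(1-\eta)\Big).
\]
By Lemma \ref{lem2}(i), the logarithm of the ratio of the two terms in brackets is strictly convex in $\sigma^2$. If the minimum had $\sigma>0$, then $(*)$ would give $G'<0$ there. However, by the chain rule,
\[
2G'=(\varphi(x)+\varphi(y))(W_{aa}+2W_{ab}+W_{bb})+(\varphi(x)-\varphi(y))(W_{aa}-W_{bb}).
\]
The first term is non-negative at a minimum, and the second is non-negative by \eqref{e12}. Hence $\sigma=0$, that is, $a+b=1$.

Next let $w(\xi)=W(\frac{1+\xi}2,\frac{1-\xi}2)$, where $\xi=2\Phi(\delta)-1\in[0,1)$. By \eqref{e10} and \eqref{e13},
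\[
2w'=K_0'(\xi)-(2\Phi(c\delta)-1),\qquad2w''=\vartheta(\xi)-c\,e^{-(c^2-1)\delta^2/2}.
\]
Thus $w'$ tends to $0$ at both ends of $(0,1)$. By Lemma \ref{lem2}(ii), $w''$ has the sign of a strictly convex function of $\delta^2$. By $(*)$, $w$ has no local minimum in $(0,1)$. So the minimum of $W$ is at $a=b=\frac12$. But $W(\frac12,\frac12)=0$ by the definition of $\rho(\tau)$, which is a contradiction.
\end{proof}

\section{Proof of Theorem \ref{the2}}\label{sec3}

We use two classical inequalities.

\smallskip
\noindent\emph{Rearrangement on a circle} \cite{BT}, \cite[Chapter 7]{Ba}. Consider a bounded kernel on a circle which is a strictly decreasing function of distance. Its integral over $A\times B$ does not decrease if $A,B$ are replaced by concentric arcs of the same lengths. If neither set is null or of full measure, then equality holds only if $A,B$ are concentric arcs. By \eqref{e8} this applies to the heat kernel.

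\smallskip
\noindent\emph{Borell's inequality} \cite{B}. Let $Z,Z'$ be standard normal vectors in $\R^m$ with $\E Z_iZ_j'=\rho\delta_{ij}$, where $0<\rho<1$. Let $\gamma$ be their common law. Then $\Pb(Z\in A,Z'\in B)\le J_\rho(\gamma(A),\gamma(B))$.
\smallskip

A set $E\subset[0,1]^m$ is a \emph{down-set} if $\one_E$ is non-increasing in each coordinate. For subsets of the unit cube, $|E|$ denotes Lebesgue measure.

\begin{lemma}\label{lem3}
Let $(U_i,U_i')$, $i=1,\dots,m$, be independent pairs with distribution functions $C_{\tau_i}$, where $\tau_i\ge\tau$. Let $E,E'$ be down-sets. Then $\Pb(U\in E,U'\in E')$ does not decrease if any of the pairs are replaced by independent copies of $(\Phi(Z_1),\Phi(Z_1'))$, where $Z_1,Z_1'$ have correlation $\rho(\tau)$.
\end{lemma}
\begin{proof}
Condition on all pairs but the $i$th. The sections of $E$ and $E'$ are intervals with end points $0,a$ and $0,b$. The conditional probability is
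\[
C_{\tau_i}(a,b)\le J_{\rho(\tau_i)}(a,b)\le J_{\rho(\tau)}(a,b),
\]
by Proposition \ref{prop1} and \eqref{e11}. Repeat this for each pair to be replaced.
\end{proof}

We now reduce periodic sets to down-sets. Choose orthonormal coordinates, with unit vectors $e_i$, such that $b_i$ has $i$th coordinate $h_i$ and all later coordinates $0$. For $0\le i\le m$, let $\Lambda_i$ be generated by $h_1e_1,\dots,h_ie_i$ and by the vectors $b_{i+1},\dots,b_m$ with their first $i$ coordinates replaced by $0$. Then $\Lambda_0=\Lambda$ and $h_ie_i\in\Lambda_{i-1}$. The box $\prod_j[0,h_j)$ is a fundamental domain for every $\Lambda_i$.

Let $A$ be a $\Lambda_{i-1}$-periodic Borel set, and let $\hat x$ denote the coordinates of $x$ other than $x_i$. The section of $A$ over $\hat x$ is $h_i$-periodic, with some density $a(\hat x)$. We put
\[
S_iA=\{x:\dist(x_i,h_i\Z)<a(\hat x)h_i/2\}.
\]
This set is $\Lambda_i$-periodic and has density $|A|$. The kernel $p$ is a product of one-dimensional kernels. So rearrangement on a circle, applied to each pair of sections, gives
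\begin{equation}\label{e14}
H_{A,B}(t)\le H_{S_iA,S_iB}(t).
\end{equation}
If $\one_A$ is a non-increasing function of $\dist(x_j,h_j\Z)$ for some $j<i$, then so is $\one_{S_iA}$. Hence there is a down-set $E_A$ with $|E_A|=|A|$ such that
\[
S_m\cdots S_1A=\big\{x:\big(2h_i^{-1}\dist(x_i,h_i\Z)\big)_{i=1}^m\in E_A\big\}.
\]
The map $x_i\mapsto2h_i^{-1}\dist(x_i,h_i\Z)$ takes Brownian motion to reflected Brownian motion on $[0,1]$, and time $t$ to $\tau_i=4t/h_i^2\ge\tau$. Therefore
\begin{equation}\label{e15}
H_{A,B}(t)\le H_{S_m\cdots S_1A,\,S_m\cdots S_1B}(t)=\Pb(U\in E_A,U'\in E_B),
\end{equation}
with $U,U'$ as in Lemma \ref{lem3}. Replacing all the pairs and applying Borell's inequality proves \eqref{e5}.

By \eqref{e11},
\begin{equation}\label{e16}
N(a;\theta):=a-J_{\cos\theta}(a,a)=\frac1{2\pi}\int_0^\theta d\psi\,\exp\Big(-\frac{\Phi^{-1}(a)^2}{1+\cos\psi}\Big).
\end{equation}
The integrand is non-increasing, so $N(a;\theta)/\theta$ is non-increasing in $\theta$. Since $N(a;\pi/2)=a(1-a)$, we obtain \eqref{e6}. \qed

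\section{Proofs of Theorem \ref{the1} and Corollary \ref{cor}}\label{sec4}

In this section the pairs $(U_i,U_i')$ are independent, and all have distribution function $C_\tau$. For $E\subset[0,1]^m$ we write
\[
H^N_E(\tau)=\Pb(U\in E,U'\in E),\qquad F^N_E(\tau)=|E|-H^N_E(\tau).
\]
Expanding in products of cosines shows that $F^N_E$ is non-decreasing, that $|\partial_\tau F^N_E|\le1/\tau$, and that
\begin{equation}\label{e17}
\E f(U)f(U')\le(\E f)^2+q\Var f.
\end{equation}
Reflection turns $E$ into a $(2\Z)^m$-periodic set $D$ with $F^N_E(\tau)=F_D(\tau)$. Now $2F_D(\tau)$ is the expected density of the symmetric difference of $D$ and $D+(2\tau)^{1/2}Z$. So the triangle inequality gives
\begin{equation}\label{e18}
F^N_E(j^2\tau)\le jF^N_E(\tau),\qquad j\in\N.
\end{equation}

Theorem \ref{the2} applies to the reflected sets. Applying it to level sets, we may bound $\E|f(U)||g(U')|$ by the same expression for monotone rearrangements of $|f|$ and $|g|$ in Gauss space. Nelson's hypercontractive inequality \cite{N} then gives
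\begin{equation}\label{e19}
\E|f(U)||g(U')|\le\|f\|_{1+\rho^2}\|g\|_2.
\end{equation}

Finally, $K_0(\xi)/\xi^2$ is non-increasing in $|\xi|$, because $K_0''$ is. By Jensen's inequality $K_0(\xi)\ge|\xi|-\theta/\pi$. Comparing $K_0(\xi)$ with $K_0(1)$ and with $K_0(\xi/\lambda)$, we obtain for $|\xi|\le1$ and $0\le\lambda\le1$ that
\begin{equation}\label{e20}
K_0(\xi)\ge\xi^2/2,\qquad K_0(\xi)\ge\lambda|\xi|-\lambda^2\theta/\pi.
\end{equation}

In the next two lemmas we consider sequences of dimensions $m_n\ge2$, times $\tau_n\to\tau_\infty\in[0,\infty]$, and down-sets $E_n\subset[0,1]^{m_n}$ of measure $a_n\to\frac12$. We write
\[
E_n=\{x:x_1<g_n(x_2,\dots,x_{m_n})\}.
\]
We often drop the index $n$.

\begin{lemma}\label{lem4}
Suppose that $H^N_{E_n}(\tau_n)\ge C_{\tau_n}(a_n,a_n)$ for all $n$. Then, after passing to a subsequence and permuting coordinates, $\|g_n-\frac12\|_1\to0$.
\end{lemma}
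\begin{proof}
It suffices to show that $E_n$ is at $L^1$-distance $o(1)$ from a half-cube $\{x_i<\frac12\}$ or $\{x_i>\frac12\}$.

First suppose that $\tau_\infty=\infty$. Let $c_i=\sqrt2\int_Edx\cos(\pi x_i)$. Then
\[
2\pi^{-2}q\sin^2(\pi a)\le H_E^N(\tau)-a^2\le q|c|^2+q^2,
\]
so $\liminf|c|\ge\sqrt2/\pi$. Put $v=c/|c|$ and $f=\sum_iv_i\cos(\pi x_i)$. Then $f$ has the law of the real part of $R=\sum_iv_i\zeta_i$, where the $\zeta_i$ are independent and uniform on the unit circle in $\mathbb C$. Since $R$ is rotation invariant,
\begin{equation}\label{e21}
|c|=2^{-1/2}\int dx\,(2\cdot\one_E-1)f\le2^{-1/2}\|f\|_1=\sqrt2\,\pi^{-1}\E|R|.
\end{equation}
As $\E|R|^2=1$, it follows that $|R|\to1$ in $L^2$. The sixth moments of $R$ are bounded, so $2-\sum_iv_i^4=\E|R|^4\to1$. Hence $\max_i|v_i|\to1$, and $f$ is $L^2$-close to some $\pm\cos(\pi x_i)$. The inequality in \eqref{e21} is asymptotically an equality, and the assertion follows.

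Now suppose that $\tau_\infty<\infty$, and put $\theta_n=\theta(\tau_n)$. By hypothesis and \eqref{e10},
\begin{equation}\label{e22}
F^N_{E_n}(\tau_n)\le\theta_n/(2\pi).
\end{equation}
Let $A_n=\{z:(\Phi(z_i))_i\in E_n\}$. Let $N_n(\psi)=\Pb(Z\in A_n,Z'\notin A_n)$, where the correlation is $\cos\psi$. By Lemma \ref{lem3}, $N_n(\theta_n)\le\theta_n/(2\pi)$.

As in \cite{KO}, the triangle inequality along $Z\cos\psi+\tilde Z\sin\psi$, with $\tilde Z$ an independent copy of $Z$, gives $N_n(j\psi)\le jN_n(\psi)$. Choose $j_n\in\N$ such that $j_n\theta_n\to\theta_*\in(0,\pi/2)$. By the Hermite expansion the $N_n$ are equicontinuous at $\theta_*$. So
\[
\limsup_nN_n(\theta_*)\le\theta_*/(2\pi)=N(\tfrac12;\theta_*).
\]

We now use a theorem of Mossel and Neeman \cite{MN}. For fixed $\rho\in(0,1)$, a set $A$ with $\gamma(A)=\frac12$ and $\Pb(Z\in A,Z'\in A)\ge J_\rho(\frac12,\frac12)-\delta$ differs from a half-space by a set of Gaussian measure at most $C(\rho)\delta^c$. Here $c>0$ and $C(\rho)$ do not depend on the dimension. We apply this after changing $A_n$ on a set of measure $o(1)$ so that it has measure $\frac12$. It gives unit vectors $v=v^{(n)}$ such that $E_n$ is at $L^1$-distance $o(1)$ from
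\[
G_n=\Big\{x:\sum_iv_i\Phi^{-1}(x_i)<0\Big\}.
\]
After permuting coordinates and passing to a subsequence, $|v_1|=\max_i|v_i|\to v_*$. It remains to show that $v_*=1$.

Let $\omega(\tau)=\limsup_nF^N_{G_n}(\tau)=\limsup_nF^N_{E_n}(\tau)$. If $\tau_\infty>0$ then \eqref{e22} gives $\omega(\tau_\infty)\le\theta(\tau_\infty)/(2\pi)$. If $\tau_\infty=0$ then \eqref{e18} with $j=\lceil(\tau/\tau_n)^{1/2}\rceil$, \eqref{e22} and Lemma \ref{lem1} give $\omega(\tau)\le(\tau/\pi)^{1/2}$ for all $\tau>0$. By Lemma \ref{lem1}, it is therefore enough to show that $v_*<1$ implies
\begin{equation}\label{e23}
\frac{2\pi\omega(\tau)}{\theta(\tau)}>1\quad\text{for all }\tau>0,\qquad\liminf_{\tau\downarrow0}\frac{2\pi\omega(\tau)}{\theta(\tau)}>1.
\end{equation}
The reflections $x_i\mapsto1-x_i$ preserve $F^N$, so for this purpose we may assume that all $v_i\ge0$.

Suppose $v_*=0$. By the Central Limit Theorem, $2\pi\omega(\tau)=\arccos r(\tau)$, where $r=\E\,\Phi^{-1}(U_1)\Phi^{-1}(U_1')$. Hoeffding's covariance formula and Proposition \ref{prop1} give
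\[
\rho-r=\int_{\R^2}dx\,dy\,W(\Phi(x),\Phi(y))>0.
\]
By the cosine expansion, $(1-r)/\tau\to\int_0^1|(\Phi^{-1})'|^2=\infty$ as $\tau\downarrow0$. This proves \eqref{e23}.

Suppose $0<v_*<1$. Use Lemma \ref{lem3} to replace all pairs but the first, and let $n\to\infty$. We obtain
\[
\omega(\tau)\ge\tfrac12-\E C(Y,Y'),\qquad Y=\Phi(\kappa Z_1),\quad Y'=\Phi(\kappa Z_1'),\quad\kappa=(v_*^{-2}-1)^{1/2}.
\]
Now $\E J(Y,Y')$ is the probability that two $\rho$-correlated normal vectors both lie in a given half-plane through the origin. So it equals $J(\frac12,\frac12)$. With \eqref{e10}, this gives
\[
2\omega-\theta/\pi\ge2\E W(Y,Y')=\E K_0(Y-Y')-\E K_1(Y+Y'-1).
\]
The middle term is positive by Proposition \ref{prop1}.

Let $\tau\downarrow0$. We have $K_1\le\theta/\pi$ on $[-1,1]$, and $K_1=o(\theta)$ uniformly on compact subsets of $(-1,1)$. The law of $Y$ does not depend on $\tau$, so $\E K_1(Y+Y'-1)=o(\theta)$. By \eqref{e16} and the lines following it,
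\[
\E|Y-Y'|=2\int_0^1dy\,N(\Pb(Y>y);\theta)\ge c_\kappa\theta
\]
for some $c_\kappa>0$. Taking $\lambda$ small in \eqref{e20} gives $\liminf\theta^{-1}\E K_0(Y-Y')>0$. This proves \eqref{e23}.
\end{proof}

\begin{lemma}\label{lem5}
Suppose that $\|g_n-\frac12\|_1\to0$ and that no $g_n$ is constant. Then $H^N_{E_n}(\tau_n)<C_{\tau_n}(a_n,a_n)$ for all large $n$.
\end{lemma}
\begin{proof}
Let $Y=g(U_2,\dots,U_m)$, $Y'=g(U_2',\dots,U_m')$ and $s^2=\Var Y$. Then $\E Y=a$ and $0<s\to0$. We must show that
\[
\Delta:=\E C(Y,Y')-C(a,a)<0.
\]

First let $\tau_\infty=\infty$. By \eqref{e17}, $\E YY'\le a^2+qs^2$ and
\[
\E\sin(j\pi Y)\sin(j\pi Y')\le(\E\sin(j\pi Y))^2+qj^2\pi^2s^2.
\]
Also $|\E\sin(j\pi Y)-\sin(j\pi a)|\le j^2\pi^2s^2/2$. So the terms with $j\ge2$ in \eqref{e2} contribute at most $4s^2\sum_{j\ge2}q^{j^2}$ to $\Delta$.

For $j=1$ we use $1-\cos(\pi z)\ge4z^2$, $|z|\le\frac12$. Since $a\to\frac12$, continuity of the integral form of the Taylor remainder gives, uniformly in $Y\in[0,1]$,
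\[
\sin(\pi Y)\le\sin(\pi a)+\pi\cos(\pi a)(Y-a)-(4-o(1))(Y-a)^2.
\]
Hence $(\E\sin(\pi Y))^2\le\sin^2(\pi a)-(8-o(1))s^2$. Altogether
\[
\Delta\le qs^2\big(1-16/\pi^2+o(1)\big)<0.
\]

Next let $0<\tau_\infty<\infty$. Put $u=Y-a$ and $u'=Y'-a$. By Taylor's formula,
\[
\Delta=-\E[\Gamma(u)u^2]+\E[\Xi(u,u')uu'],
\]
where
\[
\Gamma(u)=-2\int_0^1dr\,(1-r)C_{aa}(a+ru,a),\qquad\Xi(u,u')=\int_0^1dr\int_0^1dr'\,C_{ab}(a+ru,a+r'u').
\]
By \eqref{e9}, $\Xi$ is bounded and $\Gamma\ge\Gamma_1>0$, uniformly for large $n$. As $n\to\infty$ and $u,u'\to0$, these functions tend to
\[
\Gamma_0=2\sum_{j\text{ odd}}q_\infty^{j^2},\qquad\Xi_0=1+2\sum_{j\ge2\text{ even}}q_\infty^{j^2},\qquad\text{where }q_\infty=e^{-\pi^2\tau_\infty}.
\]
Summing $2q_\infty^{j^2+1}<q_\infty^{(j-1)^2}+q_\infty^{(j+1)^2}$ over even $j\ge2$ shows that $q_\infty\Xi_0<\Gamma_0$.

Put $\beta=(\Gamma_0-q_\infty\Xi_0)/3$. Fix $r_0>0$ such that $|\Gamma-\Gamma_0|\le\beta$ and $|\Xi-\Xi_0|\le\beta$ for $|u|,|u'|\le r_0$ and large $n$. Write $u=u_1+u_2$ with $u_2=u\one_{\{|u|>r_0\}}$, and split $u'$ in the same way. Since $\Pb(|u|>r_0)\to0$, H\"older's inequality gives $\|u_2\|_{1+\rho^2}=o(s)$. So $\E u_1=-\E u_2=o(s)$, and by \eqref{e19}, $\E|u_2||u'|=o(s^2)$. Applying \eqref{e17} to $u_1$, we obtain
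\[
\Delta\le-(\Gamma_0-q\Xi_0-2\beta)\E u_1^2-\Gamma_1\E u_2^2+o(s^2).
\]
This is negative for large $n$, because $s^2=\E u_1^2+\E u_2^2$.

Finally let $\tau_\infty=0$. Put $\eta=Y+Y'-1$ and $\bar\eta=2a-1$. By \eqref{e10},
\[
2\Delta=\E[K_1(\eta)-K_1(\bar\eta)]-\mathcal K,\qquad\text{where }\mathcal K=\E K_0(Y-Y').
\]
For large $n$ we have $|\bar\eta|\le\frac78$, and then
\[
K_1(\eta)-K_1(\bar\eta)-K_1'(\bar\eta)(\eta-\bar\eta)\le\tfrac12\vartheta(\tfrac18)(\eta-\bar\eta)^2+K_1(1)\one_{\{|\eta|>7/8\}}.
\]
Let $V=(|Y-\frac12|-\frac14)_+$, and define $V'$ in the same way. If $|\eta|>\frac78$ then $V>\frac18$. Hence
\begin{equation}\label{e24}
\E[K_1(\eta)-K_1(\bar\eta)]\le2\vartheta(\tfrac18)s^2+64\pi^{-1}\theta\,\E V^2.
\end{equation}
We show that both terms on the right are $o(\mathcal K)$. By \eqref{e20} and \eqref{e17}, $\mathcal K\ge(1-q)s^2>0$. By \eqref{e7}, $\vartheta(\frac18)=o(1-q)$. This deals with the first term.

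For the second, take $\lambda=V+V'$ in \eqref{e20}. Since $|Y-Y'|\ge|V-V'|$,
\[
\mathcal K\ge\E|V^2-V'^2|-4\pi^{-1}\theta\,\E V^2.
\]
Fix $\theta_0\in(0,\pi/2)$. By Nelson's inequality, $N(b;\theta_0)\ge b/2$ for all sufficiently small $b$. The sets $B_r=\{V^2>r\}$, $r>0$, have measure at most $\Pb(V>0)$, which tends to $0$. So for large $n$, Theorem \ref{the2} and the monotonicity of $N(b;\theta)/\theta$ give $F^N_{B_r}(\tau)\ge\theta|B_r|/(2\theta_0)$. Therefore
\[
\E|V^2-V'^2|=2\int_0^\infty dr\,F^N_{B_r}(\tau)\ge\frac\theta{\theta_0}\,\E V^2.
\]
As $\theta_0$ is arbitrary, $\theta\,\E V^2=o(\mathcal K)$. By \eqref{e24}, $2\Delta\le-(1-o(1))\mathcal K<0$.
\end{proof}

\noindent\emph{Proof of Theorem \ref{the1}.}
We claim that there is an absolute constant $\epsilon\in(0,\frac12)$ with the following property. If $E\subset[0,1]^m$ is a down-set of measure $a$, if $|a-\frac12|\le\epsilon$, and if $H^N_E(\tau)\ge C_\tau(a,a)$ for some $\tau>0$, then $E=\{x_j<a\}$ for some $j$. Otherwise there would be a sequence of counterexamples with $a_n\to\frac12$ and, necessarily, $m_n\ge2$. Along a subsequence $\tau_n$ converges in $[0,\infty]$. Lemma \ref{lem4} gives $\|g_n-\frac12\|_1\to0$, and Lemma \ref{lem5} then gives a contradiction.

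Choose a basis of $\Lambda$ with $h_m=\max_ih_i=L$, and put $\tau=4t/L^2$. Suppose that $|D|=a$, that $|a-\frac12|\le\epsilon$, and that $H_D(t)\ge C_\tau(a,a)$. It suffices to show that $D$ is lamellar with a wave vector of length $1/L$, since such sets give equality in \eqref{e3}.

Let $D_0=D$ and $D_i=S_iD_{i-1}$. By the cosine expansion, the right-hand side of \eqref{e15} with $A=B=D$ is non-increasing in each $\tau_i$. So
\[
C_\tau(a,a)\le H_{D_0}(t)\le\dots\le H_{D_m}(t)\le H^N_{E_D}(\tau).
\]
By the claim, $E_D=\{x_j<a\}$ for some $j$, and so equality holds throughout. Now $H_{D_m}(t)=C_{\tau_j}(a,a)$, and $C_\tau(a,a)$ is strictly decreasing in $\tau$. Hence $h_j=L$ and
\[
D_m=\{x:\dist(x_j,L\Z)<aL/2\}.
\]

We now undo the symmetrisations. Suppose that $D_i$ is a translate of $D_m$.

If $i\ne j$ then almost every section of $D_{i-1}$ in the direction $e_i$ has density $0$ or $1$. So $D_{i-1}=D_i$.

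If $i=j$ then almost every such section has density $a$. The heat kernel in the other variables is positive. So equality in \eqref{e14} forces equality in the rearrangement inequality for almost every pair of sections. Almost all of the sections are therefore the same arc, and $D_{i-1}$ is a translate of $D_m$.

By induction $D$ is a translate of $D_m$. Since $D$ is $\Lambda$-periodic, $e_j/L\in\Lambda^*$. \qed

\medskip
\noindent\emph{Proof of Corollary \ref{cor}.}
(i) Reflection in the faces of the box turns a subset into a set which is periodic under $\prod_i2\ell_i\Z$ and even in each coordinate. The Neumann heat content per unit volume becomes $H_D(t)$. The even lamellar sets with shortest wave vector are the reflections of the sets listed.

(ii) By \eqref{e1}, lamellar sets have $\int\nu(dt)F_D(t)<\infty$. The first assertion follows by integrating Theorem \ref{the1} with respect to $\nu$. By \eqref{e10} and Lemma \ref{lem1},
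\[
a-C_{4t/L^2}(a,a)=(2+o(1))L^{-1}(t/\pi)^{1/2},\qquad t\downarrow0.
\]
So \eqref{e1} and \eqref{e3} give $\mathcal P(D)\ge2/L$, which is the perimeter of the lamellar sets. \qed

\end{document}
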